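# A short proof of the p-adic local monodromy theorem for true and fake annuli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kedlaya proved that every $(F,\nabla)$-module on a fake annulus is quasi-unipotent. We give an elementary proof of this theorem in full generality. The slope filtration theorem is replaced by the construction of one bounded section, using the Hahn–Banach theorem. The unit-root case then follows from a convexity estimate on Taylor coefficients. Crew's conjecture for the ordinary Robba ring is a special case.

## 1. Introduction

### The theorem

Let $K$ be a complete discretely valued field of characteristic $0$, with ring of integers $\mathfrak o$, uniformizer $\pi$, and arbitrary residue field $k$ of characteristic $p$. Normalize $|\pi|=1/2$. Let $q$ be a power of $p$, and let $\sigma_K$ be a continuous endomorphism of $K$ lifting the $q$-th power map of $k$.

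Let $L\subset\mathbb R$ be a subgroup with a finite basis $z_1,\dots,z_m$ and coordinates $\mu_i:L\to\mathbb Z$. A *formal series* is any expression $f=\sum_{z\in L}c_zt^z$ with $c_z\in K$. Put $t_i=t^{z_i}$ and
$$|f|_r=\sup_z|c_z|\,2^{-rz}\in[0,\infty]\qquad(r\ge0).$$
The norm of a matrix is the maximum of the norms of its entries.

Let $\mathcal R^r$ be the Fréchet completion of the ring $K[L]$ of Laurent polynomials for the norms $|\cdot|_s$, $0<s\le r$. Put $\mathcal R=\varinjlim_{r\to0}\mathcal R^r$, and let $\mathcal O\subset\mathcal R$ consist of the series with coefficients in $\mathfrak o$. Then $\mathcal O$ is a henselian discrete valuation ring. Its residue field $k((L))$ consists of the series over $k$ with finitely many exponents below any bound.

For a finite separable extension $E$ of $k((L))$, let $\mathcal O_E$ be the corresponding unramified extension of $\mathcal O$, and put $\mathcal R_E=\mathcal O_E\otimes_{\mathcal O}\mathcal R$. The derivations $\partial_i(t^z)=\mu_i(z)t^z$ extend to these rings. A *Frobenius lift* is a continuous endomorphism $\sigma$ of $\mathcal R_E$ that extends $\sigma_K$, preserves $\mathcal O_E$, and induces the $q$-th power map on $E$. It extends uniquely when $E$ is enlarged.

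This is the setting of [K3], written in coordinates. There $E$ is called a nearly monomial field, and $\mathcal O_E,\mathcal R_E$ are denoted $\Gamma^E_{\rm con},\Gamma^E_{\rm an,con}$. For $m=1$, $\mathcal R$ is the Robba ring.

An *$(F,\nabla)$-module* is a finite free $\mathcal R_E$-module with an integrable connection, given by operators $\Delta_i$ over the $\partial_i$, and a $\sigma$-linear map $F$ taking bases to bases, such that
$$\Delta_iF=\sum_l\beta_{il}F\Delta_l,\qquad \beta_{il}=\partial_i(\sigma t_l)/\sigma t_l\in\pi\mathcal O_E.\tag{1}$$
Such a module is called:

- *constant* if it has a horizontal basis;
- *quasi-constant* if it becomes constant after a finite separable extension of $E$;
- *(quasi-)unipotent* if it has a filtration by saturated $\nabla$-submodules with (quasi-)constant quotients;
- *isoclinic* if some $\pi^{-c}F^d$, with $d\ge1$, has matrix in $\mathrm{GL}_n(\mathcal O_E)$ in some basis.

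**Theorem** (Kedlaya [K3, Theorem 5.2.4]). *Every $(F,\nabla)$-module $M$ over $\mathcal R_E$ is quasi-unipotent. If $M$ is isoclinic, then it is quasi-constant.*

### Previous proofs

For $m=1$ this is Crew's conjecture. André [A] and Mebkhout [M] proved it using Christol–Mebkhout theory; see also [K5, Chapter 22]. Kedlaya [K1] deduced it from his slope filtration theorem and Tsuzuki's unit-root theorem [T], of which Christol [C] gave another proof. A recent proof [ABLRS] uses analytic de Rham stacks and Banach–Colmez spaces.

For general $m$, the proof in [K3] has two substantial parts.

1. It invokes the slope filtration theorem [K2]. That theorem is proved by classifying Frobenius modules over a much larger ring and then descending. Later simplifications of the descent [K4] and of the classification [FS, Theorem II.2.14] still work over such larger rings.
2. It proves the unit-root case by passing to a standard Frobenius lift and performing nested sequences of gauge transformations.

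### What is new

The statement is Kedlaya's. The contribution here is a short direct replacement for each of these two parts.

Section 2 shows that a Frobenius module of degree zero has a nonzero bounded section, and that bounded sections form a unit-root lattice when they span. It needs no extended Robba ring, classification theorem or Harder–Narasimhan theory. Section 3 proves the unit-root case for any Frobenius lift from the single estimate (9). Section 4 combines the two.

Besides textbook algebra and valuation theory, we use only the following facts.

- **Ring theory.** The ring $\mathcal O$ is henselian, and $\mathcal R_E$ is a Bézout domain with unit group $\mathcal O_E[1/p]^\times$ [K2, §2.2, Corollary 2.5.12, Theorem 2.9.6]. So a saturated submodule of a finite free module is finite free, as is the quotient.
- **Hahn–Banach** [I]. A linear form on a subspace of a $K$-vector space, bounded by an ultrametric seminorm, extends to the whole space with the same bound.
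- **Lang's theorem** [Ka, Proposition 1.1]. Over a separably closed field of characteristic $p$, a $q$-semilinear map with invertible matrix fixes a basis.

### Conventions

Until Section 4 we take $E=k((L))$. The function $r\mapsto\log|f|_r$ is a supremum of affine functions, hence convex. We refer to this as *convexity*. For $f\in\mathcal R$ we also get $|f|_r\to|f|_0$ as $r\to0$.

In particular $|\sigma(t_i)/t_i^q-1|_r<1$ for small $r$. Hence, for all small $r$ and all nonzero $f=\sum c_zt^z\in\mathcal R^r$,
$$\Big|\sigma f-\sum\sigma(c_z)t^{qz}\Big|_{r/q}<|f|_r,\qquad\text{and so}\qquad|\sigma f|_{r/q}=|f|_r.\tag{2}$$

The formal series $x$ with $|x|_r<\infty$ form an $\mathcal R^r$-module. Indeed, the usual formula for $fx$ converges coefficientwise, and $|fx|_r\le|f|_r|x|_r$.

## 2. Bounded sections

Let $M$ be an $(F,\nabla)$-module of rank $n\ge1$. Fix a basis $\mathbf e$ and identify $M$ with columns, so that $Fx=A\sigma(x)$. Throughout this section $M$ has *degree zero*, meaning that $\det A\in\mathcal O^\times$.

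Choose $0<r_0<1$ so small that (2) holds for $r\le r_0$, and that $A^{\pm1}$, the $\beta_{il}$ and the matrices of the $\Delta_i$ are defined over $\mathcal R^{r_0}$. Put
$$r_j=r_0q^{-j},\qquad A_j=A\,\sigma(A)\cdots\sigma^{j-1}(A),\qquad\|x\|_j=|A_j^{-1}x|_{r_j}.$$
Thus $\|x\|_j$ is the size of $x$ at radius $r_j$ in the basis $F^j\mathbf e$. It is defined for any column of formal series with $|x|_{r_j}<\infty$.

If $B$ is a matrix over $\mathcal O\cap\mathcal R^{r_0}$, then convexity gives $|B|_{r_l}\le|B|_{r_0}^{1/q^l}$. Therefore
$$\prod_{l=0}^{j-1}|\sigma^lB|_{r_j}=\prod_{l=1}^j|B|_{r_l}\le\max(1,|B|_{r_0}).\tag{3}$$
Applying this to $B=\det A^{\pm1}$, we find $C\ge1$ such that
$$|\det A_j^{\pm1}|_{r_j}\le C\ \text{ for all }j,\qquad|A^{-1}|_{r_0}\le C,\qquad|A|_{r_1}\le C.$$

**Lemma 1.** *Let $S$ be a nonempty set of nonnegative integers and let $\delta>0$. At least one of the following holds.*

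*(a) The identity matrix is a finite sum $\sum_{j\in S}X_j$ of matrices over $K[L]$ with $|X_jA_j|_{r_j}<\delta$.*

*(b) There is a column $x$ of formal series, with some entry of constant term $1$, such that $\|x\|_j\le1/\delta$ for all $j\in S$.*

*Proof.* On rows $u\in K[L]^n$ define the seminorm
$$\nu(u)=\inf\max_j|u_jA_j|_{r_j},$$
where the infimum is over finite decompositions $u=\sum_{j\in S}u_j$ in $K[L]^n$. If every row of $I$ has $\nu<\delta$, then (a) holds.

Otherwise Hahn–Banach gives a $K$-linear form $\phi$ with $|\phi|\le\nu/\delta$ that takes the value $1$ on some row of $I$. There is a unique formal column $x$ such that $\phi(u)$ is the constant term $(ux)_0$. For $j\in S$ we have
$$|(ux)_0|\le|uA_j|_{r_j}/\delta.$$
Taking monomial rows $u$ shows that $|x|_{r_j}<\infty$. So the inequality extends by density to all rows over $\mathcal R^{r_j}$. Taking for $u$ the rows of $t^{-z}A_j^{-1}$, for all $z$, gives (b). ∎

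The next proposition is the heart of the proof. It follows a principle familiar from exponential dichotomies [SS]: if there is no bounded solution, then solutions grow at a uniform exponential rate. Here the determinant forbids such growth.

**Proposition 2.** *There is a nonzero column $x$ of formal series with $\sup_j\|x\|_j<\infty$.*

*Proof.* Suppose not. Lemma 1, with $S=\{0,1,2,\dots\}$, gives $N\ge1$ and a decomposition
$$I=\sum_{j=0}^NX_j,\qquad|X_jA_j|_{r_j}<\frac1{8C^4}.\tag{4}$$

*Step 1: a section that is small at two distant radii.* Fix $J>N$, and apply Lemma 1 with $S=\{0,J\}$ and $\delta=1/C$. Case (a) would give $I=X+Y$ with $|X|_{r_0}<1$ and $|YA_J|_{r_J}<1/C$. Then $|\det Y-1|_{r_0}<1$, so the constant term of $\det Y$ is a unit. This leads to the contradiction
$$1\le|\det Y|_{r_J}\le|YA_J|_{r_J}^n\,|\det A_J^{-1}|_{r_J}<1.$$
So we obtain a column $x$ as in (b). By convexity, the numbers $a_i=\|x\|_i$ are finite for $0\le i\le J$, and they are positive. We have $a_0,a_J\le C$. Also $a_1\ge1/C$, because $1\le|x|_{r_1}\le Ca_1$.

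*Step 2: $a_{i-1}\le C^3a_i$ for $1\le i\le J$.* This holds for $i=1$. For $0<i<J$, put
$$y=A_i^{-1}x=\sigma^{i-1}(A^{-1})\,A_{i-1}^{-1}x=\sigma^i(A)\,A_{i+1}^{-1}x.$$
Then $|y|_{r_{i-1}}\le Ca_{i-1}$, $|y|_{r_i}=a_i$ and $|y|_{r_{i+1}}\le Ca_{i+1}$. Since $(q+1)r_i=r_{i-1}+qr_{i+1}$, convexity and induction give
$$(a_i/a_{i+1})^q\le C^{q+1}\,a_{i-1}/a_i\le C^{q+4}\le C^{3q}.$$

*Step 3: if $1\le i\le J-N$, then $a_{i+j}\ge2a_i$ for some $1\le j\le N$.* Write $y=A_i^{-1}x=\sum y_zt^z$, and choose $z$ with $|y_z|2^{-r_iz}\ge a_i/2$. By Step 2,
$$|y_z|2^{-qr_iz}\le|y|_{r_{i-1}}\le C^4a_i.$$
Hence $2^{-(q-1)r_iz}\le2C^4$, and so $2^{-sz}\le2C^4$ for $0\le s\le r_i$.

Apply $\sigma^i$ to (4) and multiply by $y$. Since $A_{i+j}=A_i\sigma^i(A_j)$, we get
$$y=\sum_{j=0}^N\sigma^i(X_jA_j)\,A_{i+j}^{-1}x.$$
The $j$-th summand has norm at most $a_{i+j}/(8C^4)$ at radius $r_{i+j}$. Comparing coefficients of $t^z$ gives
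$$\frac{a_i}2\le\max_{0\le j\le N}\frac{a_{i+j}}{8C^4}\,2^{-(r_i-r_{i+j})z}\le\frac14\max_{0\le j\le N}a_{i+j},$$
which proves the claim.

Now start at $i=1$ and repeat Step 3 until $J-N<i\le J$. This takes at least $(J-N)/N$ doublings. By Step 2,
$$2^{(J-N)/N}/C\le a_i\le C^{3N}a_J\le C^{3N+1}.$$
Since $C$ and $N$ do not depend on $J$, this is false for large $J$. ∎

For a true annulus, convexity shows that this column $x$ already lies in $\mathcal R^n$. When $L$ is dense it need not. We correct this by expanding $x$ in an almost orthogonal family and keeping one coefficient.

**Lemma 3.** *There is a nonzero $x'\in M$ with $\limsup_j\|x'\|_j<\infty$.*

*Proof.* Let $x$ be as in Proposition 2. By convexity, $|x|_r<\infty$ for $0<r\le r_0$.

Write $v$ for the infimum of the exponents of a series. Let $D$ be the set of formal series over $\mathfrak o$ with $v>-\infty$. Its reduction $\bar D$ modulo $\pi$, with norm $2^{-v}$, is a normed vector space over the complete field $k((L))$. For a series $f$ over $k$, let $[f]$ be a coefficientwise lift with the same exponents.

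By collecting the terms whose coefficients have valuation $h$, write each entry of $x$ as $\sum_{h\in\mathbb Z}\pi^hy_h$. Call the $y_h\in D$ its *digits*. The sum converges for each $|\cdot|_r$ with $0<r<r_0$. To see this, use
$$|\pi^hy_h|_r\le2^{-h(1-r/s)}|x|_s^{r/s},$$
with $s>r$ as $h\to+\infty$ and $s<r$ as $h\to-\infty$.

*Gram–Schmidt.* We construct a finite or infinite sequence $b_\alpha=[\bar b_\alpha]\in D$, $\alpha=1,2,\dots$, such that every nontrivial finite combination over $k((L))$ satisfies
$$v\Big(\sum f_\alpha\bar b_\alpha\Big)<1+\min_\alpha v(f_\alpha\bar b_\alpha).\tag{5}$$
Start with a list of all digits of $x$, and treat an item $y$ of the list as follows. Let $V$ be the span of the $\bar b_\alpha$ chosen so far. It is finite-dimensional, hence closed. If $\bar y\notin V$, choose the next $\bar b_\alpha$ in $\bar y+V$, with $v(\bar b_\alpha)$ within $2^{-\alpha}$ of the supremum of $v$ on that coset. The losses $2^{-\alpha}$ add up to less than $1$, so (5) holds.

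In either case we can now write $\bar y=\sum f_\alpha\bar b_\alpha$. By (5),
$$y=\sum[f_\alpha]b_\alpha+\pi y',\qquad y'\in D,\quad v(y')\ge v(y)-1.$$
Add $y'$ to the list. Order the work so that every item is eventually treated.

The $l$-th remainder $\pi^ly^{(l)}$ of a digit $y$ has norm at most $2^{-l-r(v(y)-l)}$, which tends to $0$ because $r<1$. Consequently
$$x=\lim_{l\to\infty}\sum_\alpha x_{\alpha,l}b_\alpha\tag{6}$$
for all $|\cdot|_r$ with $0<r<r_0$, where the sums are finite and the $x_{\alpha,l}$ are columns over $\mathcal R^{r_0}$.

*Orthogonality.* We claim that for $0<r<1$ and finite sums with $f_\alpha\in\mathcal R^r$,
$$\max_\alpha|f_\alpha|_r|b_\alpha|_r\le2\Big|\sum f_\alpha b_\alpha\Big|_r.\tag{7}$$
By density we may assume that the $f_\alpha$ are Laurent polynomials, not all zero, with digits $f_{\alpha,h}$. Put
$$g_h=\sum_\alpha f_{\alpha,h}b_\alpha,\qquad\ell_h=\min_\alpha\big(v(f_{\alpha,h})+v(b_\alpha)\big).$$
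Choose $h$ minimizing $h+r\ell_h$. The left side of (7) is then $2^{-h-r\ell_h}$. By (5), $g_h$ has a unit coefficient at some exponent $z<\ell_h+1$. For $h'<h$ we have $\ell_{h'}\ge\ell_h+1/r>z$, so $g_{h'}$ has no term in $t^z$. Thus the coefficient of $t^z$ in $\sum f_\alpha b_\alpha$ has absolute value $2^{-h}$. This proves (7).

By (6) and (7), each sequence $x_{\alpha,l}$ converges to a column $x_\alpha$ over $\mathcal R^{r_1}$. After weighting by $|b_\alpha|_r$, the convergence is uniform in $\alpha$. Since $x\ne0$, some $x_\alpha$ is nonzero. Multiplying (6) by $A_j^{-1}$ and applying (7) gives
$$\|x_\alpha\|_j\,|b_\alpha|_{r_j}\le2\|x\|_j\qquad(j\ge1).$$
Since $|b_\alpha|_{r_j}\to1$, we may take $x'=x_\alpha$. ∎

Call a basis of $M$ *unit-root* if, in that basis, $F$ has matrix in $\mathrm{GL}_n(\mathcal O)$ and the $\Delta_i$ have matrices over $\mathcal O$.

**Proposition 4.** *The set $M_0=\{x\in M:\limsup_j\|x\|_j\le1\}$ is a nonzero $\mathcal O$-submodule, stable under $F$ and the $\Delta_i$. If it contains $n$ elements independent over $\mathcal R$, then $M$ has a unit-root basis.*

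*Proof.* The set $M_0$ is an $\mathcal O$-module because $|f|_r\to|f|_0$. It is nonzero by Lemma 3. It is $F$-stable because $\|Fx\|_{j+1}=\|x\|_j$.

Let $G_{i,j}$ be the matrix of $\Delta_i$ in the basis $F^j\mathbf e$. By (1), $G_{i,j+1}=\sum_l\beta_{il}\sigma(G_{l,j})$. Since $|\beta_{il}|_0\le1/2$, it follows that $|G_{i,j}|_{r_j}\to0$. As $\partial_i$ does not increase norms, $\|\Delta_ix\|_j\le\|x\|_j$ for large $j$. So $M_0$ is $\Delta_i$-stable.

For $x_1,\dots,x_n\in M_0$, the determinant $d=\det(x_1,\dots,x_n)$ satisfies $|d|_{r_j}\le C\prod_i\|x_i\|_j$. Hence $|d|_0\le C$. Suppose that some such $d$ is nonzero. The valuation of $K$ is discrete, so we can choose the $x_i$ with $|d|_0$ maximal.

Then $d$ is a nonzero element of the field $\mathcal O[1/p]$, so the $x_i$ form a basis of $M$. By Cramer's rule and maximality, they form an $\mathcal O$-basis of $M_0$. The matrices of $F$ and the $\Delta_i$ in this basis therefore lie over $\mathcal O$. That of $F$ has determinant $\det A\cdot\sigma(d)/d\in\mathcal O^\times$. ∎

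## 3. The unit-root case

In this section $k$ is algebraically closed. By successive approximation in $\mathfrak o$, we may choose $\pi$ with $\sigma(\pi)=\pi$.

For a power $Q$ of $p$, call $a\in k((L))$ *$Q$-reduced* if all its exponents are negative and lie outside $QL$. Every $a$ can be made $Q$-reduced by adding an element $y^Q-y$ with $y\in k((L))$. Indeed, the part of $a$ with exponents $\ge0$ has this form, and each of the finitely many remaining terms of the form $ct^{Qz}$ can be replaced by $c^{1/Q}t^z$, repeatedly if necessary.

We first check the known fact that finite extensions do not change the shape of the rings.

**Lemma 5.** *Let $E/k((L))$ be finite separable, with value group $L'$. Then $(\mathcal R_E,\mathcal O_E)$ is topologically isomorphic to the pair $(\mathcal R,\mathcal O)$ formed with $L'$ in place of $L$.*

*Proof.* Suppose first that $[E:k((L))]=[L':L]$. Elements of $E$ whose valuations form a basis of $L'$ define monomials $u^z$, $z\in L'$, and an isometric embedding $k((L'))\to E$. As $w$ runs over representatives of $L'/L$, the $u^w$ form an orthogonal basis of $E$ over $k((L))$.

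Write $t_i=c_iu^{z_i}(1+g_i)$, with $c_i\in k^\times$ and $v(g_i)\ge\epsilon>0$. Replacing each $t_i$ by $c_iu^{z_i}$ approximates any element of $E$ by one of $k((L'))$, with relative error at most $2^{-\epsilon}$. Iterating shows that $E=k((L'))$.

Now lift $c_i$ and $g_i$ coefficientwise, and substitute $[c_i]u^{z_i}(1+[g_i])$ for $t_i$. This maps $\bigoplus_w\mathcal R^ru^w$ to the ring $\mathcal R^r$ formed with $L'$. Omitting the $[g_i]$ would give an isometric bijection. Our map differs from that one by an operator that preserves integrality and has norm at most $2^{-s\epsilon}<1$ for each $|\cdot|_s$. By a geometric series, our map is a topological isomorphism, and is also bijective on integral elements. So the ring $\mathcal O$ formed with $L'$ is the unramified extension with residue field $E$, and the assertion follows.

It remains to prove the equality of degrees. Ramification indices are multiplicative and at most the degree, so we may assume that $E$ is Galois. It is then a tame extension, for which equality holds, followed by a tower of Artin–Schreier extensions. By induction and the case just treated, each step of the tower has the form $y^p-y=a$ over some $k((L''))$, with $a\ne0$ and $p$-reduced. Then $v(y)=v(a)/p\notin L''$, so the step has ramification index $p$. ∎

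The old and the new derivations $\partial_i$ are both $\mathcal O_E$-bases of the module of continuous $K$-derivations preserving $\mathcal O_E$. So we may replace $k((L))$ by a finite separable extension whenever we wish.

**Proposition 6.** *An $(F,\nabla)$-module with a unit-root basis $\mathbf e$ is quasi-constant.*

*Proof.* Let $A$ be the matrix of $F$. Let $\widetilde{\mathcal O}$ be the $\pi$-adic completion of the maximal unramified extension of $\mathcal O$. The maps $\sigma$ and $\partial_i$ extend to it.

*Step 1: a horizontal basis over $\widetilde{\mathcal O}$.* There is $U\in\mathrm{GL}_n(\widetilde{\mathcal O})$ with $A\sigma(U)=U$. Modulo $\pi$ this is Lang's theorem, and each further power of $\pi$ requires only solving equations $y^q-y=a$. By (1), the matrices $G_i$ of the $\Delta_i$ in the basis $\mathbf eU$ satisfy $G_i=\sum_l\beta_{il}\sigma(G_l)$. Since $\pi$ divides every $\beta_{il}$, they vanish. So $\mathbf eU$ is horizontal.

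Modulo $p^2$, the matrix $U$ is defined over a finite extension. After passing to that extension and changing $\mathbf e$, we may assume that $U\equiv I\pmod{p^2}$. We show that then $U\in\mathrm{GL}_n(\mathcal O)$.

*Step 2: the Taylor estimate.* Fix $i$, and write $\partial=\partial_i$ and $\Delta=\Delta_i$. The map
$$\tau(f)=\sum_{j\ge0}\binom{\partial}{j}(f)\,X^j$$
is a ring homomorphism sending $t^z$ to $t^z(1+X)^{\mu_i(z)}$. It maps $\mathcal O$ into $\mathcal O[[X]]$. By Hensel's lemma and continuity, it maps $\widetilde{\mathcal O}$ into $\widetilde{\mathcal O}[[X]]$.

Let $T_j$ be the matrix over $\mathcal O[1/p]$ defined by $\binom\Delta j\mathbf e=\mathbf eT_j$. Since $\mathbf eU$ is horizontal,
$$T_j=U\binom\partial j(U^{-1}),\qquad\text{so}\qquad|T_j|_0\le|p|^2\quad(j\ge1).\tag{8}$$
Choose $r>0$ such that $T_1$ is defined over $\mathcal R^r$ and $|T_1|_r\le1$. Then every $T_j$ is defined over $\mathcal R^r$. We claim that for all $l\ge0$,
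$$|T_j|_{(2/3)^lr}\le1\qquad(0\le j\le p^l).\tag{9}$$

This holds for $l=0$. Assume it for $l$, and put $s=(2/3)^lr$. By the Leibniz rule
$$\binom\Delta j(fx)=\sum_{a+b=j}\binom\partial a(f)\binom\Delta b(x),$$
the operators $\binom\Delta j$ with $j\le p^l$ have norm at most $1$ for $|\cdot|_s$. The same then holds for every integer-valued polynomial in $\Delta$ of degree at most $p^l$.

Let $1\le j\le p^{l+1}$, and write $j=ap^l+b$ with $0\le b<p^l$. Cutting $\Delta(\Delta-1)\cdots(\Delta-j+1)$ into blocks expresses $\binom\Delta j$ as a product of such polynomials divided by $j!/((p^l!)^ab!)$. This integer has $p$-adic valuation $0$ if $a<p$, and $1$ if $a=p$. Hence $|T_j|_s\le|p|^{-1}$. Convexity and (8) now give
$$|T_j|_{2s/3}\le|T_j|_s^{2/3}\,|T_j|_0^{1/3}\le1,$$
which proves (9).

*Step 3: $U$ is defined over the $\pi$-adic completion of $\mathcal O$.* Suppose that $U=I+\pi^hY$, where $p^2$ divides $\pi^h$. It suffices to achieve $U\equiv I\pmod{\pi^{h+1}}$ by a change of $\mathbf e$ over $\mathcal O$, since this can then be repeated.

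We have $A\equiv I+\pi^h(Y-\sigma Y)\pmod{\pi^{h+1}}$. So each entry $y$ of $Y\bmod\pi$ satisfies $y^q-y=a$ for some $a\in k((L))$. Replacing $\mathbf e$ by $\mathbf e(I+\pi^hV)$ subtracts $V$ from $Y$ modulo $\pi$. We may therefore assume that every such $a$ is $q$-reduced. If they all vanish, then every $y$ lies in $\mathbb F_q$, and one more change of this kind finishes the step.

Suppose instead that some $a$ has a term in $t^z$, so that $z<0$ and $z\notin qL$. Choose $i$ such that the largest power $P$ of $p$ dividing $\mu_i(z)$ is less than $q$. Then $\binom{\mu_i(z)}P\not\equiv0\pmod p$.

Apply Step 2 to this $i$ and the current basis. Let $y_j$ and $a_j$ be the coefficients of $X^j$ in $\tau(y)$ and $\tau(a)$, computed modulo $\pi$. From $\tau(y)^q-\tau(y)=\tau(a)$ we get
$$y_P=-a_P,\qquad y_{qj}=y_j^q-a_{qj}.$$
The series $a_P$ has a term in $t^z$, and no $a_j$ has an exponent in $qL$. By induction, for $j=P,qP,q^2P,\dots$, the element $y_j$ lies in $k((L))$ and has a term in $t^{jz/P}$.

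By (8), the corresponding entry of $T_j$ is congruent to $-\pi^hy_j$ modulo $\pi^{h+1}$. Writing $j=p^l$, we deduce from (9) that
$$(2p/3)^l\,r(-z)/P\le h$$
for arbitrarily large $l$. This is impossible, because $2p/3>1$.

*Step 4: $U$ is defined over $\mathcal O$.* By Step 3, the entries of $U$ are formal series over $\mathfrak o$. Let $U_h$ be obtained by deleting the terms whose coefficients are divisible by $\pi^h$. It has finitely many exponents below any bound, so it is defined over every $\mathcal R^r$. Moreover $\sigma(U_h)\equiv A^{-1}U_h\pmod{\pi^h}$.

Fix a small $r$, and let $ct^z$ be a term attaining $|U_h|_r$. By (2), the corresponding entry of $\sigma(U_h)$ has a coefficient of absolute value $|c|$ at $t^{qz}$. Since $\pi^h\nmid c$, the same is true of $A^{-1}U_h$. With convexity, this gives
$$|U_h|_r\le|A^{-1}|_{r/q}\,|U_h|_{r/q}\le|A^{-1}|_{r/q}\,|U_h|_r^{1/q}.$$
So $|U_h|_r$ is bounded independently of $h$, and $|U|_r<\infty$. Since $|U-U_h|_0\to0$, convexity shows that $U_h\to U$ for every $|\cdot|_s$ with $s<r$. Thus $U$ is defined over $\mathcal O$, and $\mathbf eU$ is a horizontal basis of the module. ∎

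The comparison in Step 3 between shrinking radii and growing pole orders is the idea behind [T] and [K3, §§4.3–4.4]. Estimate (9) replaces the gauge transformations used there to carry it out. Step 4 reproves a lemma of Cherbonnier and Tsuzuki; see [K4, §1.2].

## 4. Proof of the theorem

### Algebraically closed residue field

By Lemma 5 we may assume that $E=k((L))$. The conclusions involve only the connection, so we may replace $(\sigma,F)$ by $(\sigma^d,\pi^{-c}F^d)$.

We prove quasi-unipotence by induction on the rank $n$, for all $q$ and $\sigma$ at once. The determinant of $F$ lies in $\pi^c\mathcal O^\times$ for some $c$. After replacing $F$ by $\pi^{-c}F^n$, the module has degree zero.

Let $M_1$ be the saturation of the $\mathcal R$-span of $M_0$. By Proposition 4, it is nonzero and stable under $F$ and the $\Delta_i$. If $M_1=M$, then $M$ is quasi-constant by Propositions 4 and 6. Otherwise $M_1$ and $M/M_1$ are free of smaller rank. They are $(F,\nabla)$-modules, because the diagonal blocks of an invertible block triangular matrix are invertible. By induction both are quasi-unipotent, and hence so is $M$.

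If $M$ is isoclinic, we can arrange that $A\in\mathrm{GL}_n(\mathcal O)$. Then (3), with $B=A^{-1}$, bounds $|A_j^{-1}|_{r_j}$ independently of $j$. So $M_0$ contains a nonzero multiple of each basis vector. By Propositions 4 and 6, $M$ is quasi-constant.

### Arbitrary residue field

Let $K'$ be the completed maximal unramified extension of the completion of $\varinjlim(K,\sigma_K)$. It has uniformizer $\pi$ and algebraically closed residue field $\bar k$, and $\sigma_K$ extends to it. Let $\mathcal R'$ be the ring $\mathcal R$ formed over $K'$, and write $M'=M\otimes_{\mathcal R}\mathcal R'$.

The ring $\mathcal R_E\otimes_{\mathcal R}\mathcal R'$ is a finite product of rings of our type over $K'$, one for each factor of $E\otimes_{k((L))}\bar k((L))$. The map $\sigma$ extends by continuity to a Frobenius lift on each factor. So the theorem holds for $M'$ on each factor.

The field $\bar k((L))$ is the completion of an algebraic extension of $k((L))$. By Krasner's lemma, each of its finite separable extensions is generated by a finite separable extension of $k((L))$. After replacing $E$ by a finite Galois extension, we may therefore assume that $M'$ is unipotent on each factor, and constant if $M$ is isoclinic.

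Assume $M\ne0$. Write $H(\cdot)$ for horizontal sections, and consider
$$\varepsilon_M:H(M)\otimes_{H(\mathcal R_E)}\mathcal R_E\longrightarrow M.$$
On each factor, $M'$ has a basis in which the $\Delta_i$ have strictly upper triangular matrices. The last nonzero coordinate of a horizontal section then lies in $K'$. So a $K'$-basis of the horizontal sections, put in echelon form, can replace part of that basis. Thus $H(M')$ is finite-dimensional, and the analogous map $\varepsilon_{M'}$ is a nonzero split injection with unipotent cokernel. It is bijective if $M'$ is constant.

Choose an orthonormal basis of $K'$ over $K$ containing $1$, by lifting a basis of $\bar k$ over $k$. Expanding coefficients in this basis shows that $\mathcal R$ is a direct summand of $\mathcal R'$. It also shows that a section of $M'$ is horizontal exactly when all its components in $M$ are. By finite-dimensionality, $H(M')=H(M)\otimes_KK'$. The same holds with $\mathcal R_E$ in place of $M$. In particular $H(\mathcal R_E)$ is a domain finite over $K$, hence a field.

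It follows that $\varepsilon_{M'}$ is the base change of $\varepsilon_M$. Since $\mathcal R$ is a direct summand of $\mathcal R'$, the map $\varepsilon_M$ is also a nonzero split injection, and it is bijective if $M$ is isoclinic. This proves the second assertion of the theorem.

In general, the image of $\varepsilon_M$ is constant, and its cokernel is free and becomes unipotent over $K'$. Repeating the argument on the cokernel gives a filtration of $M$ with constant quotients. The filtration is canonical, so by Galois descent it comes from the original $E$. There its quotients are quasi-constant. ∎

## References

- [A] Y. André, *Filtrations de type Hasse–Arf et monodromie p-adique*, Invent. Math. 148 (2002), 285–317.
- [ABLRS] J. Anschütz, G. Bosco, A.-C. Le Bras, J. E. Rodríguez Camargo, P. Scholze, *Analytic de Rham stacks of Fargues–Fontaine curves*, arXiv:2510.15196.
- [C] G. Christol, *About a Tsuzuki theorem*, in *p-adic Functional Analysis (Ioannina, 2000)*, Dekker, 2001.
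- [FS] L. Fargues, P. Scholze, *Geometrization of the local Langlands correspondence*, arXiv:2102.13459.
- [I] A. W. Ingleton, *The Hahn–Banach theorem for non-Archimedean valued fields*, Proc. Cambridge Philos. Soc. 48 (1952), 41–45.
- [Ka] N. M. Katz, *Une formule de congruence pour la fonction ζ*, SGA 7 II, Exposé XXII, Lecture Notes in Math. 340, Springer, 1973.
- [K1] K. S. Kedlaya, *A p-adic local monodromy theorem*, Ann. of Math. 160 (2004), 93–184.
- [K2] K. S. Kedlaya, *Slope filtrations revisited*, Doc. Math. 10 (2005), 447–525.
- [K3] K. S. Kedlaya, *The p-adic local monodromy theorem for fake annuli*, Rend. Sem. Mat. Univ. Padova 118 (2007), 101–146; arXiv:math/0507496.
- [K4] K. S. Kedlaya, *Slope filtrations for relative Frobenius*, Astérisque 319 (2008), 259–301.
- [K5] K. S. Kedlaya, *p-adic Differential Equations*, 2nd ed., Cambridge University Press, 2022.
- [M] Z. Mebkhout, *Analogue p-adique du théorème de Turrittin et le théorème de la monodromie p-adique*, Invent. Math. 148 (2002), 319–351.
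- [SS] R. J. Sacker, G. R. Sell, *Existence of dichotomies and invariant splittings for linear differential systems I*, J. Differential Equations 15 (1974), 429–458.
- [T] N. Tsuzuki, *Finite local monodromy of overconvergent unit-root F-isocrystals on a curve*, Amer. J. Math. 120 (1998), 1165–1190.
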